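\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Wake Up and Augment: Maximum Matching in Bipartite Radio Networks with $\Ot(\sqrt n)$ Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radio networks of unknown topology in which a processor pays for every timestep in which it sends or listens. Messages have $O(\log n)$ bits and collisions cannot be detected. Dani, Gupta, Hayes and Pettie showed that such a network can find a maximal matching with polylogarithmic energy per processor.

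We show that every bipartite network can find a \emph{maximum} matching with $\Ot(\sqrt n)$ energy per processor, and a $(1-\eps)$-approximation with $\Ot(1/\eps)$ energy. Polylogarithmic energy suffices to find one augmenting path, however long, or to certify that none exists. All our algorithms are randomized and run in polynomial time.

We apply these results to the assignment of backup neighbors in networks of arbitrary topology. If the optimal load is $\lambda$, we achieve load $\lambda+1$ with energy $\Ot(\lambda^2)$, and load $\lambda$ with energy $\Ot(\lambda\sqrt n)$. Both tasks require energy $\Omega(\lambda)$.
\end{abstract}

\section{Introduction}

A battery-powered device lasts longer if its radio is almost always off. The model of Chang et al.~\cite{CDHHLP} captures this by charging a processor one unit of energy whenever it sends or listens. A listener hears a message only if exactly one of its neighbors sends. Even learning its own neighborhood can therefore cost a processor linear energy, and an efficient algorithm must work without seeing most of the graph.

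Dani, Gupta, Hayes and Pettie~\cite{DGHP} found a maximal matching in this model with energy $O(\log n\log\Delta)$, where $n$ bounds the number of processors and $\Delta$ their degrees. They point out that maximal matchings matter mainly as approximations to maximum matchings. The approximation can lose a factor of two, and recovering that loss requires augmenting paths that may cross the entire network. A sleeping processor has no evident way to know when the search for such a path will reach it.

We show that the exact problem nevertheless needs far less than linear energy. Write $\nu(G)$ for the size of a maximum matching, and let $\Ot$ hide powers of $\log n$.

\begin{theorem}\label{thm:main}
Let $G$ be any bipartite radio network with at most $n$ processors, and let $0<\eps<1$. In $n^{O(1)}$ timesteps and with high probability, the network can compute
\begin{enumerate}
\item[(a)] a matching of size at least $(1-\eps)\nu(G)$, with energy $\Ot(1/\eps)$ per processor;
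\item[(b)] a maximum matching and a minimum vertex cover, with energy $\Ot(\sqrt n)$ per processor.
\end{enumerate}
\end{theorem}

Part (b) follows from part (a) and our second result.

\begin{theorem}\label{thm:one}
Given a matching $M$ in a connected bipartite radio network, the network can either find an augmenting path or find a vertex cover of size $|M|$, with high probability, in $n^{O(1)}$ timesteps and with energy $\Ot(1)$ per processor.
\end{theorem}

We prove Theorem~\ref{thm:one} by solving directed reachability, strong components and topological sorting with polylogarithmic energy. We know of no earlier energy bound of the form $n^{1-\Omega(1)}$ for maximum matching in all bipartite networks, even if $O(\log n)$-bit messages never collide.

The results have three limitations. Exact matching in non-bipartite networks remains open. We do not prove that $\sqrt n$ is optimal. Finally, our running times are large polynomials, whereas the algorithm of~\cite{DGHP} takes nearly optimal time.

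\subsection{Application: Neighbor Assignment}

Suppose that each processor must choose a neighbor to back up its data. The \emph{load} of an assignment is the largest number of processors that choose the same neighbor. When load $\lambda$ is achievable, the algorithm of~\cite{DGHP} achieves $O(\lambda\log n)$ with energy $\Ot(\lambda)$. Its authors judged a low-energy algorithm for the optimum to be unlikely.

This problem is a bipartite matching problem whatever the topology of the network. In Section~\ref{sec:naf} we reach load $\lambda+1$ with energy $\Ot(\lambda^2)$, and the optimum with energy $\Ot(\lambda\sqrt n)$. Thus, when $\lambda$ is polylogarithmic, polylogarithmic energy brings us within one of the optimum.

\subsection{Techniques}

Like Hopcroft and Karp~\cite{HK}, we first use short augmenting paths and then find the last $\sqrt n$ paths individually. Both stages need new algorithms.

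For short paths, tokens take random walks guided by distance labels. We penalize nodes that receive too many tokens and raise the labels upstream of them. The natural update rule averages over a whole neighborhood, which a radio cannot do accurately at low cost, and errors would accumulate along a path. We show that twelve samples per node suffice. The sample mean passes the penalty upstream without bias. Multiplying weights by the \emph{square root} of that mean creates enough concavity to absorb the sampling variance.

For a long path, we compute an order in which the nodes should wake up. A search can follow any number of arcs that agree with the order at polylogarithmic cost. We keep a set of exceptional nodes, called terminals, outside the order. Searches that pass through only a few terminals let us remove a constant fraction of the terminals, by contracting cycles or inserting terminals into the order.

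\subsection{Related Work}

Polylogarithmic energy suffices in radio networks for broadcast~\cite{CDHHLP}, undirected breadth-first search~\cite{DH} and maximal independent set~\cite{MIS}. By contrast, computing the diameter~\cite{CDHP} or the size of a minimum $s$--$t$ edge cut~\cite{Chang} takes nearly linear energy. Aggregation and minimum-degree spanning trees are studied in~\cite{CG}.

The auction algorithm of Assadi, Liu and Tarjan~\cite{ALT} approximates bipartite matching with $O(\eps^{-2})$ maximal matching computations. The streaming algorithm of~\cite{AJJST} needs only $\Ot(1/\eps)$ passes, but it evaluates sums over entire neighborhoods. Exact bipartite matching takes $O(n\log n)$ rounds in CONGEST~\cite{AKO}. Our total of $\Ot(n^{3/2})$ wake-ups matches, up to logarithms, the best known number of demand queries for a centralized algorithm~\cite{Nisan}; see~\cite{MMS} for recent work on that model.

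Our short-path algorithm draws on distance labels~\cite{GT} and on the path-weighting methods of Cohen~\cite{Cohen} and of Haeupler, Hershkowitz and Saranurak~\cite{HHS}. The closest precursor of our reachability algorithm is the external-memory algorithm of Cao, Fineman, Russell and Yang~\cite{CFRY}. The idea of improving an order by searches that use a random, small number of out-of-order steps is theirs. They can sort and scan the edge list, which we cannot. Partitioning by reachability from sampled pivots follows Jambulapati, Liu and Sidford~\cite{JLS}.

\section{Preliminaries}

\subsection{Matchings}

The \emph{deficiency} of a matching $M$ is $\nu(G)-|M|$. For any larger matching $M'$, the symmetric difference $M\oplus M'$ contains $|M'|-|M|$ vertex-disjoint augmenting paths for $M$.

For a bipartite graph with a matching $M$, define a digraph $D_M$ as follows. Its nodes are the unmatched left vertices (\emph{sources}), the unmatched right vertices (\emph{sinks}), and the edges of $M$. Each edge outside $M$ gives an arc from the node containing its left end to the node containing its right end. Disjoint source--sink paths of $D_M$ correspond to disjoint augmenting paths.

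If no sink is reachable from a source, take the right vertices of the reachable nodes and the left vertices of the other nodes. These form a vertex cover of size $|M|$.

\subsection{Radio Networks and Energy Usage}

Processors start simultaneously. They know $n$ and have private random bits, but know nothing else about $G$. In a timestep a processor sleeps, listens, or sends $O(\log n)$ bits. A collision sounds like silence. Sleeping and computing are free. Processors, and all other objects that need names, draw random $O(\log n)$-bit names.

``With high probability'' (w.h.p.) means with probability $1-n^{-b}$ for any desired constant $b$. We use polynomially many such events and take a union bound over them. Logarithms are binary.

All our communication uses one primitive. In a \emph{call}, some processors are senders and some are listeners. Each listener that has a sending neighbor receives the message of one such neighbor, and the other listeners receive nothing.

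A call is implemented by the method of~\cite{BGI}. For each $1\le i\le\lceil\log n\rceil+1$, run $O(\log n)$ timesteps in which each sender transmits with probability $2^{-i}$. Listeners listen whenever they are not transmitting. For a suitable $i$, a given listener with a sending neighbor succeeds with constant probability per timestep. So the call succeeds w.h.p.\ and takes $O(\log^2n)$ energy from each participant.

\section{Notation and Tools}

\subsection{Addresses and cost}

Each step of an algorithm is a sequence of polynomially many calls, indexed by $O(\log n)$-bit \emph{addresses} in an agreed order. Putting a name in the address gives a private channel. Putting a class label in the address confines communication to that class. The \emph{cost} of an algorithm is the largest number of calls in which any one participant takes part.

We also run algorithms on digraphs simulated by the network. There a call goes either forward or backward along the arcs. Calls in $D_M$ are simulated by calls between the two sides of the bipartite graph. For a matched edge, the left end runs the node's program. After each call in which the node takes part, its two ends privately exchange the outcome and the next instruction. This multiplies the cost by a constant.

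Throughout, $N=n^{O(1)}$ is a power of two, at least $64$, that bounds the number of nodes in every simulated graph. The letter $C$ denotes a sufficiently large integer constant. Connected components run separately, so we assume that graphs are connected and digraphs are weakly connected.

\subsection{Listing, counting, sweeping and sampling}

\paragraph{Listing.} A listener can learn the first $\kappa$ names among its sending neighbors, with their messages, at cost $O(\kappa\log N)$. Use one call for each prefix of a name, in depth-first order. Senders send at all prefixes of their names, and the listener explores only the children of nonempty prefixes. The same method finds the largest of the senders' $O(\log N)$-bit values.

\paragraph{Counting.} A listener with $d$ sending neighbors can find an estimate in $[d,2d]$ at cost $\Ot(1)$. For each $0\le i\le\log N$, run $O(\log N)$ calls in which each sender takes part with probability $2^{-i}$. This determines all the silence probabilities $(1-2^{-i})^d$ to within any fixed additive constant, which suffices.

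\paragraph{Sweeping.} Suppose that nodes have $O(\log N)$-bit ranks. In a \emph{sweep}, nodes act in order of rank, and each first hears from its neighbors of smaller rank. We use the binary schedule of~\cite{BM}. To process an interval of ranks, process its lower half, let the lower half send to the upper half, and then process the upper half. Each node joins $O(\log N)$ exchanges and does all its listening before it sends. Every two distinct ranks meet in one exchange. An exchange can be a call or a listing.

\medskip
Listeners in the same call tend to hear the same sender. Our random walks need independent choices, which the next lemma provides.

\begin{lemma}\label{lem:sample}
Let each sender $w$ have a weight $\omega(w)\in[N^{-O(1)},1]$. At cost $\Ot(1)$, each listener with a sending neighbor can draw polylogarithmically many samples from its sending neighbors, in proportion to their weights. Up to total variation distance $N^{-b}$, for any constant $b$, the samples have exactly these distributions and are mutually independent, also across listeners.
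\end{lemma}

\begin{proof}
Round the weights to $O(\log N)$ bits. Class $j$ consists of the senders with weights in $(2^{-j-1},2^{-j}]$. A listener with $d_j>0$ neighbors in class $j$ finds, by counting, a power of two $B_j\in[d_j,4d_j]$. It sets $B_j=0$ if $d_j=0$.

For each power of two $B\le4N$, each sender chooses one of $B$ buckets uniformly. W.h.p., for every listener and class $j$, none of the $B_j$ buckets contains more than $\kappa=O(\log N)$ of the listener's neighbors in that class. Fix all these choices.

Let $Z=\sum_jB_j2^{-j}$. In one attempt, the listener picks $j$ with probability $B_j2^{-j}/Z$, a uniform bucket among $B_j$, and a uniform index $i\le\kappa$. It lists its class-$j$ neighbors in that bucket. If there is an $i$th one, say $w$, it accepts $w$ with probability $2^j\omega(w)$.

An attempt returns $w$ with probability exactly $\omega(w)/(\kappa Z)$. Since $Z$ is at most eight times the total weight of the neighbors, it succeeds with probability at least $1/(8\kappa)$. So $\Ot(1)$ attempts suffice w.h.p. They use only the listener's private coins and can be chosen in advance. Each sender joins $O(\log N)$ listings.
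\end{proof}

\subsection{Teams}

\begin{definition}
A \emph{team} in a digraph is a named set of nodes with a leader, an in-tree and an out-tree. Both trees are rooted at the leader and have exactly that node set. Each member knows the team's name and its own parents and depths.
\end{definition}

In a \emph{relay}, some members hold messages, and one of these messages is delivered to all members. Messages go up the in-tree by decreasing depth, each node keeping just one, and then go down the out-tree. Addresses contain the team's name, the depth and the parent's name. The cost is $O(1)$, and messages travel only forward along arcs. Exchanging the two trees gives a relay that travels only backward.

With a constant number of relays after each call, a team can act as a single node whose program is run by the leader.

We construct trees by \emph{first arrival}. As a message spreads from a root, each node takes as its parent the node from which it first received the message. Senders attach their names and depths. Forward travel produces an out-tree, and backward travel produces an in-tree.

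\begin{lemma}\label{lem:merge}
The following tasks have cost $\Ot(1)$.
\begin{enumerate}
\item[(a)] Given teams such that each node is in $\Ot(1)$ of them, form a team on each connected component of the hypergraph they define.
\item[(b)] Form a team spanning a connected undirected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each team flips a coin. Each tails team that shares a node with a heads team selects one such team by a relay. A heads team $X$ is then united with the teams that selected it. To build the out-tree, relay a message from the leader of $X$ through $X$, then through the selecting teams, and use first arrivals. Build the in-tree with backward relays.

No node's number of teams increases. A team that meets another is absorbed with probability at least $1/4$. So the expected number of such teams falls by a factor of $3/4$, and $O(\log N)$ repetitions suffice w.h.p.

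For (b), start from singletons and replace ``shares a node with'' by ``is adjacent to.'' Adjacency is detected by a call from the heads teams to the tails teams.
\end{proof}

Part (b) is essentially known from~\cite{CDHHLP}. A spanning team can distribute $O(\log N)$ shared random bits. It can also count globally to within a factor of two, using relays in place of calls. In a bipartite graph, the parity of the depths gives the two sides.

\section{Maximum Matching Algorithm}

\subsection{Many short paths}

Algorithm~\ref{alg:short} runs on $D_M$. It is meant for the case in which there are $F$ disjoint source--sink paths of at most $L$ nodes each, where $2C^2\log N\le F\le N$ and $L\le N$. Set
\[
h=C\log N,\qquad \Lambda=2hL,\qquad T=\lceil C\Lambda\ln N\rceil,\qquad k=\frac F{2C},
\]
and let $c$ be a power of two in $[4\ln N,8\ln N]$.

Each node has real labels $0\le x(v)\le y(v)$. Informally, $x(v)$ is the distance from $v$ to the sinks, and $y(v)$ adds the penalty for passing through $v$. The \emph{rank} of $v$ is $\lfloor y(v)\rfloor$. An arc $(v,w)$ is \emph{admissible} if $y(w)<\lfloor x(v)\rfloor$. Rank strictly decreases along admissible arcs.

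A non-sink with no admissible outgoing arc is a \emph{dead end}. For any other non-sink $v$, let $\pi_v$ be the distribution on its admissible out-neighbors with $\pi_v(w)\propto2^{-y(w)}$. A source $s$ is \emph{active} if $y(s)<\Lambda$.

\begin{algorithm}[ht]
\caption{SHORT\_PATHS$(F,L)$}\label{alg:short}
\begin{algorithmic}[1]
\State Set all labels to $0$.
\For{$T$ rounds}
\State Clear all marks. Find $\hat a\in[a,2a]$, where $a$ is the number of active sources.
\State If $\hat a<k$, return no paths.
\State Each active source emits a token with probability $k/\hat a$.
\For{each node $v$, by decreasing rank}
\State If more than $c$ tokens reach $v$, \emph{mark} $v$ and discard them.
\State Otherwise a sink keeps its tokens, a dead end discards them, and any other node forwards each token to an independent sample from $\pi_v$.
\EndFor
\State Find $\hat t\in[t,2t]$, where $t$ is the number of tokens kept by sinks.
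\State If $\hat t\ge k/8$, return the paths of those tokens.
\For{each node $v$, by increasing rank}
\State Set $g(v)=1$ if $v$ is a sink, and $g(v)=1/2$ if $v$ is a dead end.
\State Otherwise let $g(v)$ be the mean of $u(w)$ over $12$ fresh samples $w\sim\pi_v$, rounded up to a multiple of $N^{-3}$.
\State Set $u(v)=1/2$ if $v$ is marked, and $u(v)=g(v)$ if not.
\EndFor
\State For all $v$, add $-\frac12\log g(v)$ to $x(v)$ and $-\frac12\log u(v)$ to $y(v)$.
\EndFor
\State Return no paths.
\end{algorithmic}
\end{algorithm}

\subsection{One long path}

\begin{definition}
A \emph{plan} for a digraph is a partition of its nodes into teams, called \emph{blocks}. Some blocks are \emph{terminals}. The others have ranks in $\{1,\dots,N\}$, and every arc between distinct non-terminal blocks goes from a smaller rank to a larger one.
\end{definition}

Initially every node is a terminal block by itself. Our goal is a plan without terminals. Algorithm~\ref{alg:refine} improves a plan, treating each block as a single node. During the algorithm, blocks accumulate bit strings called \emph{keys}, and some terminals are \emph{retired}. Let $H$ be the digraph whose nodes are the unretired blocks and whose arcs are the arcs between distinct blocks with equal keys.

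A \emph{forward flood of radius $r$} in $H$ starts from a set of terminals, called \emph{pivots}, each holding its own name. Every other block keeps and passes on the first name it receives. The flood has stages $0,\dots,r$.
\begin{itemize}
\item Stage $0$ is a sweep along the arcs of $H$, in which terminals have rank $0$ and only non-terminals listen.
\item Each later stage is a call from all blocks holding names to the terminals that hold none, followed by another such sweep.
\end{itemize}
The \emph{fringe} consists of the terminals that would first be reached in stage $r+1$. One extra call identifies them. Backward floods are defined on the reverse of $H$.

A terminal $v$ is \emph{captured} by a pivot $p\ne v$ if it receives the name $p$ in both the forward and the backward flood. The two routes taken by that name form a closed walk through $p$ and $v$. The \emph{piece} of $p$ is the union of the blocks on these walks, over all terminals that $p$ captures in this pair of floods. A nonempty piece is strongly connected and contains at least two terminals.

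\begin{algorithm}[ht]
\caption{REFINE}\label{alg:refine}
\begin{algorithmic}[1]
\State Set $J=\log N$, $R=C\log N$ and $W=8JR$. All keys are empty.
\For{$j=1,\dots,J$}
\State Set $s_j=N/2^{j-1}$. Draw a shared uniform $r_j\in\{(J-j)W+1,\dots,(J-j+1)W\}$.
\For{$R$ trials, all in the same graph $H$}
\State Each unretired terminal becomes a pivot with probability $1/(4s_j)$.
\State Flood forward and backward with radius $r_j$, reaching sets $O$ and $I$.
\State Each block $v$ records the bits $[v\in O]$ and $[v\notin I]$.
\State Make each nonempty piece into a team.
\EndFor
\State Append the recorded bits to the keys. Retire all fringe and captured terminals.
\EndFor
\State Flood both ways with radius $0$ from all unretired terminals, and append the same two bits.\label{line:last}
\State For each unretired terminal $p$, make a team $Z_p$ of the blocks holding its name in both floods.
\State Merge the old blocks, the pieces and the teams $Z_p$ by Lemma~\ref{lem:merge}(a), obtaining new blocks.
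\State A new block is a terminal if it contains a retired terminal. Rank the other new blocks as in Lemma~\ref{lem:plan}.
\end{algorithmic}
\end{algorithm}

\subsection{The main loop}

Algorithm~\ref{alg:main} applies the short-path routine at every scale. Let $F_0$ be the least power of two that is at least $2C^2\log N$, and take $N$ large enough that $N\ge F_0$.

\begin{algorithm}[ht]
\caption{MATCH$(L)$, starting from any matching $M$}\label{alg:main}
\begin{algorithmic}[1]
\For{$F=N,N/2,\dots,F_0$}
\For{$64Cc$ repetitions}
\State Run SHORT\_PATHS$(F,L)$ on $D_M$, and update $M$ by Lemma~\ref{lem:round}.
\EndFor
\EndFor
\State Apply Theorem~\ref{thm:one} $2F_0$ times, augmenting whenever possible.
\end{algorithmic}
\end{algorithm}

\section{Maximum Matching Analysis}

\subsection{Many short paths}

We first analyze Algorithm~\ref{alg:short} with ideal independent samples, and then implement it. The following inequality is the reason that a constant number of samples is enough.

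\begin{lemma}\label{lem:sqrt}
Let $U,U_1,\dots,U_{12}$ be independent and identically distributed in $[1/2,1]$, and let $\bar U$ be the mean of $U_1,\dots,U_{12}$. Then $\E[\bar U^{-1/2}]\cdot\E[U^{1/2}]\le1$.
\end{lemma}

\begin{proof}
For $z\in[-1/2,1]$ and $q=\sqrt{1+z}\in[1/\sqrt2,\sqrt2]$, we have
\[
1+\frac z2-q=\frac{z^2}{2(1+q)^2}\ge\frac{z^2}{12},
\qquad
\frac1q-1+\frac z2=\frac{z^2(q+2)}{2q(1+q)^2}\le z^2 .
\]
Let $\mu=\E U$. Both $U/\mu-1$ and $\bar U/\mu-1$ lie in $[-1/2,1]$ and have mean zero. If the first has variance $\sigma^2$, the second has variance $\sigma^2/12$. Therefore
\[
\E[(U/\mu)^{1/2}]\le1-\sigma^2/12,\qquad \E[(\bar U/\mu)^{-1/2}]\le1+\sigma^2/12.
\]
Multiply these two bounds.
\end{proof}

Next we show that the labels respect every arc, including arcs that are never sampled.

\begin{lemma}\label{lem:safe}
W.h.p., $x(v)\le y(w)+h$ for every arc $(v,w)$ after every round.
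\end{lemma}

\begin{proof}
Fix $v$ and let $\Phi=\sum_w2^{x(v)-y(w)}$, summed over all out-neighbors of $v$. A round multiplies the term of $w$ by $g(v)^{-1/2}u(w)^{1/2}$.

Condition on the labels, the marks, and the fresh samples of all nodes of rank smaller than that of $v$. This determines $u(w)$ for every admissible out-neighbor $w$. The twelve fresh samples of $v$ remain independent with law $\pi_v$. The sum of the admissible terms, if there are any, is multiplied by
\[
g(v)^{-1/2}\sum_w\pi_v(w)u(w)^{1/2}.
\]
By Lemma~\ref{lem:sqrt} this factor has expectation at most $1$, since rounding $g(v)$ up only decreases it.

Each inadmissible term is less than $2$ before the round, and so less than $3$ after it. Hence $\E\Phi$ grows by at most $3N$ per round, and it never exceeds $4NT$. Markov's inequality gives $\Pr(\Phi>2^h)\le4NT/N^C$. Take a union bound over the $NT$ pairs of a node and a round.
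\end{proof}

\begin{lemma}\label{lem:active}
Suppose that there are $F$ disjoint source--sink paths of at most $L$ nodes each. W.h.p., at least $F/2$ sources are active throughout the algorithm.
\end{lemma}

\begin{proof}
The expected number of tokens in a round lies in $[k/2,k]$, and $k\ge C\log N$. So w.h.p.\ every round has between $k/4$ and $2k$ tokens. Each mark discards more than $c$ tokens. The total number of marks is therefore at most $2kT/c\le C\Lambda k=F\Lambda/2$. At least half of the $F$ paths receive at most $\Lambda$ marks over all rounds.

The difference $y(v)-x(v)$ changes only when $v$ is marked, and then it grows by at most $1/2$. A sink always has $x(v)=0$. Applying Lemma~\ref{lem:safe} along one of these paths shows that its source satisfies $y(s)\le h(L-1)+\Lambda/2<\Lambda$.
\end{proof}

It remains to show that an unsuccessful round raises the labels of the sources. Fix the labels at the start of a round. The \emph{walk} from $v$ follows the distributions $\pi$, ignoring marks, until it reaches a sink or a dead end. For a set of nodes $A$, let $p_A(v)$ be the probability that this walk meets $A$ or ends at a dead end. The next lemma says that marks which stop the actual tokens also stop fresh walks.

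\begin{lemma}\label{lem:hit}
W.h.p., in every round that reaches the label update, the marked set $A$ satisfies
\[
\sum_{s\text{ active}}p_A(s)\ge a/64.
\]
\end{lemma}

\begin{proof}
Condition on the labels and on $\hat a$. We may generate the tokens' movements by drawing a complete independent walk for each token and cutting it at its first marked node.

For a fixed set $B$, let $X_B$ count the tokens whose complete walks meet $B$ or end at a dead end. It is a sum of independent indicators, with mean $\mu_B=(k/\hat a)\sum_{s\text{ active}}p_B(s)$. Thus $\E e^{X_B}\le e^{2\mu_B}$, and
\[
\Pr\bigl(X_B\ge2\mu_B+2|B|\ln N+k/32\bigr)\le N^{-2|B|}e^{-k/32}.
\]
The sum of the right side over all $B$ is at most $2e^{-k/32}$. So w.h.p.\ the reverse inequality holds for every $B$, and in particular for $A$.

Now $X_A$ is exactly the number of discarded tokens. Hence $|A|\le X_A/c$, which gives $2|A|\ln N\le X_A/2$. At least $k/4$ tokens were emitted and fewer than $k/8$ were kept, so $X_A\ge k/8$. It follows that $2\mu_A\ge X_A/2-k/32\ge k/32$. Since $\hat a\ge a$, the lemma follows.
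\end{proof}

\begin{proposition}\label{prop:short}
Algorithm~\ref{alg:short} can be implemented with cost $\Ot(L)$. Each node lies on at most $c$ of the returned paths. Under the hypothesis of Lemma~\ref{lem:active}, w.h.p.\ at least $F/(32C)$ paths are returned.
\end{proposition}

\begin{proof}
Condition on the labels and the marked set $A$ of a round. The function $1-p_A/2$ equals $1/2$ at marked nodes and dead ends, and $1$ at unmarked sinks. At any other node $v$, it equals its own average under $\pi_v$. The function $\E u$ satisfies the same recursion, up to a rounding error of $N^{-3}$ per node. Admissible paths have at most $N$ nodes, so
\[
\E u(v)\le1-p_A(v)/2+N^{-2}.
\]
We have $-\frac12\log u\ge(1-u)/2$. So when the conclusion of Lemma~\ref{lem:hit} holds, the labels $y(s)$ of the active sources rise by a total of at least $a/256-a/N^2\ge a/300$ in expectation.

Let $\Psi=\sum_{s\text{ active}}(2\Lambda-y(s))$. Set $\Psi=0$ once the algorithm returns from inside the loop, or once an estimate or the conclusion of Lemma~\ref{lem:hit} fails. Since $\Psi\le2\Lambda a$, each round multiplies $\E\Psi$ by at most $1-1/(600\Lambda)$. After $T$ rounds, $\E\Psi\le2\Lambda N^{1-C/600}$. An active source contributes more than $\Lambda$ to $\Psi$. Thus, w.h.p., the algorithm does not complete $T$ rounds with a source still active.

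Lemma~\ref{lem:active} now shows that the algorithm returns from inside the loop. It also excludes $\hat a<k$. So at least $k/16=F/(32C)$ paths are returned. They pass only through nodes that are unmarked in that round, each of which has at most $c$ tokens.

We finally implement a round at cost $\Ot(1)$. For every integer $\ell$, apply Lemma~\ref{lem:sample} with backward calls. The listeners are the nodes with $\lfloor x(v)\rfloor=\ell$. The senders are the nodes with $\ell-h\le y(w)<\ell$, with weights $2^{\ell-h-y(w)}$. Each node sends for at most $h$ values of $\ell$. As long as the inequality of Lemma~\ref{lem:safe} holds, the senders adjacent to $v$ are exactly its admissible out-neighbors. So $v$ learns whether it is a dead end, and otherwise draws $c+12$ samples from $\pi_v$, with their names and ranks. This execution can be coupled to agree with the ideal one w.h.p.

Tokens are named after their sources. A token bound for $w$ is sent in a listing addressed by the rank and name of $w$. There $w$ lists up to $c+1$ tokens and records where they came from. Later, in increasing order of rank, $w$ announces $u(w)$ at its own address, and the nodes that sampled $w$ listen. Kept tokens are traced back in the same order. The global estimates use a spanning team.
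\end{proof}

We convert the paths into a matching by Euler splitting~\cite{Gabow,Cohen}.

\begin{lemma}\label{lem:round}
Given $t$ source--sink paths of $D_M$, with at most $c$ through each node, a matching of size at least $|M|+t/c$ can be found at cost $\Ot(1)$.
\end{lemma}

\begin{proof}
Start with $c$ copies of each edge of $M$. For each path, remove one copy of each of its matching edges and add one copy of each of its other edges. The result is a bipartite multigraph with $c|M|+t$ edges and maximum degree at most $c$.

At each vertex, pair up the incident edges, leaving at most one unpaired. The pairing links the edges into paths and even cycles. Color each path and cycle alternately with two colors. In each one keep a color class with at least half of the edges; in a path, the class of an end edge will do. The degree bound is halved. After $\log c$ such steps, we have the required matching.

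To compute a coloring, regard each edge copy as a node operated by its two ends, adjacent to the copies paired with it. Each vertex operates at most $c$ such nodes. Lemma~\ref{lem:merge}(b) colors every component by depth parity, and a relay selects the class to keep.
\end{proof}

\subsection{One long path}

For terminals $v,w$ of $H$, let $d(v,w)$ be one less than the minimum number of terminals on a path from $v$ to $w$ in $H$. A sweep follows every path of non-terminals, because ranks increase along it. So a forward flood first reaches a terminal $w$ in stage $\min_p d(p,w)$, where $p$ ranges over the pivots. In a flood of radius $r$, the name received by $w$ belongs to a pivot $p$ with $d(p,w)\le r$. The symmetric statements hold for backward floods.

\begin{lemma}\label{lem:separate}
W.h.p., when Algorithm~\ref{alg:refine} reaches line~\ref{line:last}, no path of $H$ joins two distinct terminals.
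\end{lemma}

\begin{proof}
In iteration $j$, write $s=s_j$. For a terminal $v$, let $\In(v)$ and $\Out(v)$ be the sets of terminals $w$ with $d(w,v)\le r_j$ and $d(v,w)\le r_j$, respectively. Assume that all these sets have size at most $s$, as they do for $j=1$. We show that the corresponding sets in the updated graph $H$ have size at most $s/2$. Since the radii decrease, this continues the induction.

Suppose that $|\In(v)\setminus\In(w)|\ge s/10$. With probability at least $\frac34(1-e^{-1/40})$, a trial has a pivot in this difference and none in $\In(w)$. The terminals $v$ and $w$ then record different bits. The same argument applies to $\Out$. So w.h.p.\ any terminals $v,w$ with equal new keys satisfy
\begin{equation}\label{eq:close}
|\In(v)\setminus\In(w)|<s/10,\qquad|\Out(v)\setminus\Out(w)|<s/10.
\end{equation}

Next suppose that $\In(v)\cap\Out(v)$ has at least $3s/10$ members other than $v$. With probability at least
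\[
\frac{3s}{10}\cdot\frac1{4s}\Bigl(1-\frac1{4s}\Bigr)^{2s}\ge\frac3{80},
\]
one of them is the only pivot in $\In(v)\cup\Out(v)$, in which case it captures $v$. So w.h.p.\ every such $v$ is retired.

Now let $Q$ be the set of members of $\In(v)$ whose new key equals that of $v$, and suppose that $|Q|\ge s/2+1$. By~\eqref{eq:close}, $|Q\setminus\In(w)|<s/10$ for every $w\in Q$. Since $z\in\In(w)$ exactly when $w\in\Out(z)$, averaging gives some $z\in Q$ with $|Q\setminus\Out(z)|<s/10$. By~\eqref{eq:close} again, $|Q\setminus\Out(v)|<s/5$. Hence $|\In(v)\cap\Out(v)|>3s/10+1$, and $v$ is retired.

Every surviving terminal $v$ therefore has $|Q|\le s/2$, and its set $\In(v)$ in the updated graph is contained in $Q$. The argument for $\Out(v)$ is symmetric.

Finally, $s_J=2$ and $r_J\ge1$. After iteration $J$, no terminal is at distance $1$ from another. This excludes all paths between distinct terminals.
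\end{proof}

\begin{lemma}\label{lem:plan}
Algorithm~\ref{alg:refine} has cost $\Ot(1)$ and w.h.p.\ produces a plan. The expected number of terminals is multiplied by at most $3/4$.
\end{lemma}

\begin{proof}
\emph{The order.} Consider an arc $(v,w)$ of $H$ and a pair of floods. If neither end is in a fringe, then $v\in O$ implies $w\in O$, and $v\notin I$ implies $w\notin I$. By Lemma~\ref{lem:separate}, the floods in line~\ref{line:last} have no fringe. It follows by induction that keys are lexicographically nondecreasing along every arc between unretired blocks.

Consider the graph $H$ in which the last two floods run. By Lemma~\ref{lem:separate}, a block reached by both floods receives the same name in both. Thus the sets $Z_p$ partition $O\cap I$, and $Z_p$ is the strong component of $p$ in $H$. The same lemma shows that no arc of $H$ joins two different sets $Z_p$.

A new non-terminal contains no piece, because every piece contains a retired terminal. It is therefore either a set $Z_p$ or an old non-terminal outside $O\cap I$. Give it the string (key, old rank, name), using old rank $0$ for $Z_p$.

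These strings strictly increase along arcs between distinct new non-terminals. Indeed, if the two keys are equal, then either both ends are sets $Z_p$, which we have excluded, or both are old non-terminals, whose old ranks increase.

\emph{The ranks.} The strings have $O(\log^2N)$ bits, so we must shorten them. Start by using the names as ranks. Then process the remaining bit positions from least to most significant. At each position, prepend the bit to the current rank to form a provisional rank. Sweep by provisional rank, ignoring the directions of arcs. Give each block a rank one greater than the largest new rank among its non-terminal neighbors of smaller provisional rank, or rank $1$ if it has none.

This step preserves the relative order of adjacent blocks and produces ranks at most $N$. So adjacent blocks are always ordered as the processed suffixes of their strings are. At the end we have a plan.

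\emph{The number of terminals.} Each new terminal contains either a piece, and hence two old terminals, or a fringe terminal. In iteration $j$, the stage at which a given terminal would first be reached depends only on $H$ and the pivots. These are independent of $r_j$. So the terminal is in a given fringe with probability at most $1/W$, and in some fringe with probability at most $2JR/W=1/4$. If there were $m$ terminals, the expected new number is at most $m/2+m/4$.

\emph{The cost.} There are $\Ot(1)$ floods, each with $\Ot(1)$ stages. To confine calls to $H$, put in the address the residue of the key modulo a fresh shared random prime of $O(\log N)$ bits. Distinct keys have distinct residues w.h.p.

In a flood, each block remembers the block from which it received its name. To identify the pieces, replay the calls in reverse order. Each block that is captured or has been notified notifies its predecessor, at an address extended by the predecessor's name. A block belongs to at most two pieces per trial.

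To make a piece into a team, flood forward and backward from its pivot's leader, inside the piece, with radius $2r_j$. Both floods cover the piece. Relays respect the direction of travel, so first arrivals give the two trees on the original nodes. The same method, with radius $0$, handles $Z_p$. Each node is in $\Ot(1)$ teams, so Lemma~\ref{lem:merge} applies.
\end{proof}

\begin{theorem}\label{thm:reach}
In any digraph supporting forward and backward calls, the following can be computed w.h.p.\ at cost $\Ot(1)$: the strong components, ranks that order them topologically, and an out-forest rooted at a given node set $S$ that spans all nodes reachable from $S$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:refine} $O(\log N)$ times. By Lemma~\ref{lem:plan} and Markov's inequality, w.h.p.\ no terminal remains. The blocks are strongly connected and the arcs between them increase rank, so the blocks are the strong components.

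Relay a message from the nodes of $S$ through their blocks, and then perform one forward sweep. The message reaches exactly the nodes reachable from $S$. First arrivals give the forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Theorem~\ref{thm:reach} to $D_M$, with $S$ the set of sources. If a sink is reached, select one by a relay in a spanning team. Trace its path through the forest by decreasing depth. Otherwise output the vertex cover described in Section~2.1.
\end{proof}

\subsection{The main loop}

\begin{lemma}\label{lem:loop}
Algorithm~\ref{alg:main} has cost $\Ot(L)$ and never decreases $|M|$. Let $f_0\ge0$. Suppose that for every matching $M$ of deficiency $f>f_0$, the digraph $D_M$ has at least $f/2$ disjoint source--sink paths of at most $L$ nodes each. Then w.h.p.\ the final deficiency is at most $f_0$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:short}, Lemma~\ref{lem:round} and Theorem~\ref{thm:one}.

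Suppose that the deficiency is at most $\max(f_0,4F)$ when scale $F$ begins, as it is for $F=N$. While it exceeds $\max(f_0,2F)$, there are $F$ disjoint short paths, so each repetition gains at least $F/(32Cc)$ edges. After $64Cc$ repetitions the deficiency is at most $\max(f_0,2F)$. By induction it is at most $\max(f_0,2F_0)$ after the last scale. The final line of the algorithm brings it to at most $f_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Find the two sides by Lemma~\ref{lem:merge}(b), and write $\nu=\nu(G)$.

First let $\eps\ge n^{-1/2}$. A matching of deficiency $f>\eps\nu$ has $f$ disjoint augmenting paths, which together contain at most $\nu$ of its edges. At least half of these paths contain at most $2/\eps$ of its edges each. Lemma~\ref{lem:loop}, with $L=\lceil2/\eps\rceil+2$ and $f_0=\eps\nu$, proves (a) in this range.

For (b), take $\eps=n^{-1/2}$, so that the remaining deficiency is at most $\sqrt n$. Then apply Theorem~\ref{thm:one} until it returns a vertex cover of size $|M|$. This takes at most $\sqrt n+1$ applications, and the cover certifies that both outputs are optimal. Part (b) also implies (a) for $\eps<n^{-1/2}$.

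There are polynomially many steps, and all addresses have $O(\log n)$ bits. So the running time is polynomial. The energy is $O(\log^2n)$ times the cost.
\end{proof}

\section{Neighbor Assignment Functions}\label{sec:naf}

In this section $G=(V,E)$ is an arbitrary network without isolated vertices.

\begin{definition}[\cite{DGHP}]
A \emph{neighbor assignment function} (NAF) is a map $\phi:V\to V$ that sends each vertex to one of its neighbors. Its load is $\max_v|\phi^{-1}(v)|$. We write $\lambda$ for the minimum load of a NAF of $G$.
\end{definition}

\begin{theorem}\label{thm:naf}
Without knowing $\lambda$, the network can compute, w.h.p.\ and in polynomial time, a NAF of load at most $\lambda+1$ with energy $\Ot(\lambda^2)$, and a NAF of load $\lambda$ with energy $\Ot(\lambda\sqrt n)$.
\end{theorem}

\begin{proof}
For an integer $K$, let each processor operate one \emph{client} and $K$ \emph{slots}. Join the client of $v$ to all slots of all neighbors of $v$. NAFs of load at most $K$ correspond to matchings that cover the clients. Calls in this bipartite graph are simulated by calls in $G$, with the cost multiplied by $O(K)$.

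The matching number is at most $n$. So the proof of Theorem~\ref{thm:main}(b) finds a maximum matching with energy $\Ot(K\sqrt n)$. A spanning team of $G$ checks whether all clients are covered. Doubling $K$, followed by binary search, proves the second claim.

Now suppose that $K\ge\lambda+1$. Every set $S$ of clients is adjacent to at least $K|S|/\lambda\ge(1+1/K)|S|$ slots. Consider an alternating breadth-first search from an unmatched client, for any matching. Until it finds an unmatched slot, the number of clients reached grows by a factor of at least $1+1/K$ per step. So there is an augmenting path of length $O(K\log n)$.

Given a matching $M$ of deficiency $f$, apply this observation $f$ times. We obtain a maximum matching $M'$ with $|M\oplus M'|=O(fK\log n)$. Hence $M$ has at least $f/2$ disjoint augmenting paths of length $O(K\log n)$. Lemma~\ref{lem:loop}, with $f_0=0$, covers all clients with energy $\Ot(K^2)$.

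This procedure may fail when $K\le\lambda$, but its energy bound still holds and failure is detected. By doubling and binary search, find a $K$ at which it succeeds such that either $K=1$ or it fails at $K-1$. Then $K\le\lambda+1$, and every value tried is $O(\lambda)$.
\end{proof}

A polynomial dependence on $\lambda$ cannot be avoided.

\begin{proposition}
Any algorithm that w.h.p.\ finds a NAF of load at most one more than the optimum needs energy $\Omega(\lambda)$ on some networks of optimal load $\lambda$.
\end{proposition}

\begin{proof}
The graph $K_{2,2m}$ has two hubs, $2m$ leaves and optimal load $m$. Run the algorithm on $K_{2,2m+4}$, and suppose that its energy is $e=o(m)$. Call a leaf \emph{critical} if it sends in a timestep in which some hub listens and at most five leaves send. There are at most $10e$ critical leaves. If four noncritical leaves are deleted, and the parameters and random bits are kept, then every remaining processor hears exactly what it heard before.

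In a correct execution, one hub has load at least $m+2$ and the other has load at least $m+1$. Choose four leaves uniformly, independently of the execution. With probability at least $1/16-o(1)$, all four are noncritical and assigned to the second hub. The execution on the remaining $K_{2,2m}$ then has load at least $m+2$. So the algorithm fails on that network with constant probability.
\end{proof}

\section{Other Problems on Arbitrary Networks}

Part (a) below contrasts with Chang's $\Omega(n)$ lower bound for the size of a minimum $s$--$t$ edge cut~\cite{Chang}. Part (b) is a routine use of the random bipartitions of Lotker, Patt-Shamir and Pettie~\cite{LPP}.

\begin{corollary}
Every radio network can compute, w.h.p.\ and in polynomial time,
\begin{enumerate}
\item[(a)] a maximum family of vertex-disjoint paths between given disjoint sets $A,B$ of processors, with energy $\Ot(\sqrt n)$;
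\item[(b)] a matching of size at least $(1-\eps)\nu(G)$, for any fixed $\eps>0$, with energy $\Ot(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Create a left copy $v^+$ of each $v\notin B$ and a right copy $v^-$ of each $v\notin A$. Join $v^+$ to $w^-$ when $v$ and $w$ are equal or adjacent. Let $M_0$ consist of all edges $v^+v^-$. Its disjoint augmenting paths correspond to disjoint $A$--$B$ paths. Compute a maximum matching $M$. Then use Lemma~\ref{lem:merge}(b) on the components of $M\oplus M_0$ to keep those that augment $M_0$.

(b) Color the processors randomly with two colors. Keep the bichromatic edges, and set aside the monochromatic edges of the current matching together with their ends.

If the deficiency exceeds $\eps\nu(G)$, there are at least $\eps\nu(G)/2$ disjoint augmenting paths with at most $4/\eps+1$ edges each. So the expected deficiency in the bipartite subgraph is at least $\delta\nu(G)$, where $\delta=\eps2^{-4/\eps-2}$. Run the algorithm of Theorem~\ref{thm:main}(a) on this subgraph with accuracy $\delta/2$, starting from the current matching. The expected gain is at least $\delta\nu(G)/2$. Thus the deficiency falls geometrically in expectation until it is at most $\eps\nu(G)$, and $O(\delta^{-1}\log n)$ repetitions suffice w.h.p.
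\end{proof}

\end{document}
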